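# Completeness of the multiple solutions in three-body amplitude analyses

Claude

*Autonomous unpublished manuscript*

**Abstract.** An amplitude fit to a Dalitz plot may have several sets of couplings that describe the data equally well. For unpolarized decays with two spin-1/2 and two spinless particles, a unitary family of such solutions is known, but it has not been shown to be complete. Here all solutions are found when two or three decay chains interfere, for any number of resonances and almost all Breit–Wigner masses and widths. The couplings are fixed up to two phases, apart from a twofold ambiguity that exchanges the parity content of two chains. The cases in which it occurs are identified exactly. Further continuous ambiguities are found in one-chain models. For particles of arbitrary spin, the two phases are the only ambiguity independent of the line shapes, once two chains each span the spin space.

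## 1 Introduction

The Dalitz plot of a heavy-hadron decay records the interference of its intermediate resonances, and an amplitude fit turns this pattern into couplings. Examples are the analyses of $\Lambda_b^0\to D^0p\pi^-$ [1] and $\Lambda_c^+\to pK^-\pi^+$ [2]. To interpret such a fit, one must know which couplings give the same distribution. Ambiguities are known for Breit–Wigner sums in one variable [3,4], for the zeros of truncated partial-wave series [5] and for freed line shapes [6]. Their presence in two-meson photoproduction is examined in Refs. [7,8]. For polarized baryons, Ref. [9] finds that the couplings can be measured, taking the different phase-space dependences to be separable.

The closest work is that of Gao *et al.* [10] on unpolarized decays with two spin-1/2 and two spinless particles, called 2F2P decays. They found a $U(2)$ invariance for one chain and a two-parameter invariance for several chains, and proposed to fix four or two parameters accordingly. Their search covered unitary matrices acting on pairs of helicity couplings. The absence of other solutions was supported by pseudo-experiments.

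This article proves a complete classification for 2F2P decays with interfering chains, including discrete and non-linear ambiguities (Result 2). It shows that the scheme of Ref. [10], with one inequality added, gives a unique solution except in one explicit case. One-chain models are treated in Result 1, and arbitrary spins in Result 3. The two-phase invariance itself follows from reflection in the decay plane [11] and is not new. The comparison of residues used below extends the one-variable argument of Ref. [3] to two variables.

## 2 Helicity amplitude

Consider a decay $0\to123$ of massive particles with spins $j_x$. Let $s_k=(p_i+p_j)^2$, where $\{i,j,k\}=\{1,2,3\}$, so that $s_1+s_2+s_3$ is constant. Chain $k$ consists of a weak decay $0\to Rk$ followed by a parity-conserving decay $R\to ij$. In this chain, $0$ and $k$ are called partners, as are $i$ and $j$.

Let $V$ be the tensor product of the four spin spaces. A resonance of spin $J$ contributes a vector $A_R(\theta_k)\in V$ with helicity components [12,13]

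$$
H^R_{\lambda_0\lambda_k}\,h^R_{\lambda_i\lambda_j}\,d^J_{\tau\lambda}(\theta_k),\qquad \tau=\lambda_0+\lambda_k,\quad \lambda=\lambda_i-\lambda_j .\tag{1}
$$

With the $y$ axis normal to the decay plane, the unpolarized intensity is [13]

$$
I=\Big\|\sum_k D_k\sum_{R\in k}F_R(s_k)A_R(\theta_k)\Big\|^2,\qquad D_k=\exp\Big(-i\sum_x\zeta_x^kS_y^x\Big).\tag{2}
$$

Here $F_R$ is the line shape, $S^x$ is the spin operator of particle $x$, and $\zeta^k_x$ is its alignment angle.

### 2.1 Alignment angles and their continuation

Define $\kappa_{xy}=2[(p_x\cdot p_y)^2-m_x^2m_y^2]^{1/2}$. Both $\kappa_{0k}^2$ and $\kappa_{ij}^2$ are monic quadratics in $s_k$. Let $G$ be the Gram determinant of $p_1,p_2,p_3$. It vanishes on the boundary of the Dalitz plot, and $4G$ equals $s_1s_2s_3$ plus terms of at most first degree [14].

For two chains $k$ and $l$, let $y,y'$ be the two partners of $x$, and let $\omega_x$ be the angle between their momenta in the rest frame of $x$. Then $\zeta_x^k-\zeta_x^l=\pm\omega_x$, up to a fixed multiple of $\pi$ [13]. Evaluating $G$ in the relevant rest frame gives

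$$
(\cos\theta_k,\sin\theta_k)=\frac{(N_k,\,4\sqrt{s_kG})}{\kappa_{0k}\kappa_{ij}},\qquad
(\cos\omega_x,\sin\omega_x)=\frac{(N'_x,\,4m_x\sqrt G)}{\kappa_{xy}\kappa_{xy'}} .\tag{3}
$$

The $N_k$ and $N'_x$ are polynomials of degree at most two. At fixed $s_k$, $N_k$ is linear in $s_l$.

Two analytic continuations will be used.

* **Large loop.** Hold $s_l\neq0$ fixed. Carry $s_k$ out to a large circle, once around it, and back along the same path. Each $\kappa^2$, and also $G$, has even degree in $s_k$, so their roots return to their values, while $\sqrt{s_k}$ changes sign. Hence $\theta_k\to-\theta_k$, whereas $\theta_l$ and all $\omega_x$ are unchanged modulo $2\pi$.
* **Boundary loop.** A small loop around $G=0$ reverses all angles.

### 2.2 Parity sectors

The operator $Y=\exp(i\pi\sum_xS_y^x)$ has eigenvalues $\epsilon=\pm1$ and commutes with every $D_k$. Its eigenspaces, called sectors below, contain the parity-conserving and parity-violating amplitudes.

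Since $d^J_{-\tau,-\lambda}=(-1)^{\tau-\lambda}d^J_{\tau\lambda}$, $Y$ acts on Eq. (1) by reversing the helicities in both couplings, up to a constant sign. Parity conservation sends $h^R$ to $\pm h^R$, so $Y$ acts on $H^R$ alone. The couplings therefore split into two sets $c^\pm$ that do not interfere. For all spins, $I$ is invariant under

$$
c^+\to e^{i\phi_+}c^+,\qquad c^-\to e^{i\phi_-}c^- .\tag{4}
$$

For a 2F2P decay, $A_R$ is a $2\times2$ matrix in the two fermion helicities. Put $K=i\sigma_y$. Alignment multiplies this matrix on each side by a rotation $r(\zeta)=\cos\frac\zeta2-K\sin\frac\zeta2$. The two sectors are spanned by $\{1,K\}$ and $\{\sigma_z,\sigma_zK\}$. Equation (1) becomes

$$
A_R=e_R(\theta)\,C_{R0}+o_R(\theta)\,C_{R1}K,\qquad C_{Rn}=c^+_{Rn}+c^-_{Rn}\sigma_z ,\tag{5}
$$

with $e_R$ even and $o_R$ odd in $\theta$. Reversing a helicity axis multiplies the matrix by $K$, which is absorbed into $\zeta$. Other conventional signs are absorbed into the couplings.

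Two chains have fermionic resonances, with $e=d^J_{1/2,1/2}$ and $o=d^J_{1/2,-1/2}$. Let the rows refer to the fermion at the production vertex, and write $h^R=(1,\eta_R)$. Then $A_R=\mathrm{diag}(H_+,H_-)\,(e+oK)\,\mathrm{diag}(1,\eta_R)$, so

$$
c^\pm_{R0}=\tfrac12(H_+\pm\eta_RH_-),\qquad c^\pm_{R1}=\eta_Rc^\pm_{R0}.\tag{6}
$$

Transposition preserves the form (5), with $c_{R1}^\epsilon\to-\epsilon c_{R1}^\epsilon$.

The third chain has bosonic resonances, with $e=d^J_{00}$ and $o=d^J_{10}$. For $J=0$ the second term of Eq. (5) is absent. In a baryon decay, all the $c^\pm_{Rn}$ are independent. In a meson decay, each such resonance lies in one sector, determined by its spin and parity.

Let $c_k^\epsilon$ be the column of all independent couplings of chain $k$ in sector $\epsilon$. With the norm $\frac12\mathrm{tr}\,M^\dagger M$, this part of the amplitude has intensity

$$
I_k^\epsilon=\Big|\sum_{R\in k}F_Re_Rc^\epsilon_{R0}\Big|^2+\Big|\sum_{R\in k}F_Ro_Rc^\epsilon_{R1}\Big|^2 .\tag{7}
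$$

### 2.3 Line shapes

The standard line shape is

$$
F_R(s)=\frac{b_R(s)}{\mu_R^2-s-ig_R\rho_R(s)} .\tag{8}
$$

Here $b_R$ is a product of Blatt–Weisskopf barrier factors, including their threshold powers. The function $\rho_R$ is either constant, or $\kappa_{ij}/s$ times a squared barrier factor.

In the $LS$ scheme, the independent couplings $c_R^\epsilon$ are also multiplied by a square matrix $B_R^\epsilon(s_k)$ of Clebsch–Gordan and barrier factors. The helicity scheme has $B=1$. A bar on a function denotes the continuation of its complex conjugate from a physical interval.

Only the following properties are needed.

**(A1)** The $F_R$ and the entries of $B_R^\epsilon$ are algebraic functions. All their branches are holomorphic at infinity, where $F_R$ vanishes.

**(A2)** On the Riemann surface carrying these functions and their conjugates for one chain, each $F_R$ has a pole $P_R$ of its own. At $P_R$, all other $F_{R'}$ and all $\bar F_{R'}$, including $\bar F_R$, are finite and non-zero. All $B$ and $\bar B$ are finite and invertible there. The position $z_R$ of the pole is not a zero of $s_k\kappa_{0k}\kappa_{ij}$.

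**(A3)** For $R$ in chain $k$ and $R'$ in another chain $l$, consider the point $s_k=z_R$, $s_l=\bar z_{R'}$. There $G$ and the functions $e,o$ present in the two amplitudes are non-zero. If the model has a third chain, its two $\kappa$'s are non-zero there, and no branch of its $F,\bar F,B,\bar B$ has a pole.

These conditions do not involve the couplings. Appendix A shows that Eq. (8) satisfies them for all masses and widths outside a set of measure zero.

## 3 Multiple solutions of amplitude fits

With the line shapes fixed, two sets of couplings $c$ and $\tilde c$ are called equivalent if they give the same $I$ on an open part of the Dalitz plot. Normalizing the distribution only adds a common scale factor. Sections 3.1–3.3 concern 2F2P decays.

### 3.1 One chain with two resonances

For one chain in the helicity scheme, Eq. (7) gives

$$
I=\sum_{RR'}F_R\bar F_{R'}\big(e_Re_{R'}W^0_{RR'}+o_Ro_{R'}W^1_{RR'}\big),\qquad W^n_{RR'}=\sum_\epsilon c^\epsilon_{Rn}\bar c^\epsilon_{R'n}.\tag{9}
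$$

For fermionic resonances, $W^1_{RR'}=\eta_R\eta_{R'}W^0_{RR'}$. Up to constant factors, the real and imaginary parts of $W^0$ are the "$P$ parameters" of Ref. [10], and unitary mixing of the two sectors preserves them.

However, $I$ need not determine $W^0$. Take two fermionic resonances $R=1,2$ of equal spin and parity, with constant widths: $F_R=1/(z_R-s)$ and $z_R=\mu_R^2-i\mu_R\Gamma_R$. Since $(\bar z_{R'}-z_R)F_R\bar F_{R'}=F_R-\bar F_{R'}$, the Hermitian shift

$$
W^0_{RR'}\to W^0_{RR'}+it\,(-1)^{R+R'}(\bar z_{R'}-z_R),\qquad t\in\mathbb R,\tag{10}
$$

leaves $I$ unchanged. If $W^0$ is positive definite, it remains so for small $t$, and it is still realized by some couplings.

This continuous ambiguity is not a $U(2)$ transformation. It changes $W^0_{RR}$ by $-2t\mu_R\Gamma_R$, and thus changes the fit fractions. It is the two-helicity counterpart of the discrete ambiguity of Refs. [3,4].

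### 3.2 One chain with resonances of distinct spin-parity

Suppose instead that all spin-parities differ and that (A2) holds. Let $\Delta^n$ be the difference of the matrices $W^n$ for two equivalent solutions. Choose a resonance $R$ of highest spin $J$. Dividing the difference of Eq. (9) by $F_R$ and letting $s\to P_R$ at fixed $\theta$ gives

$$
e_R\sum_{R'}\Delta^0_{RR'}\bar F_{R'}(P_R)\,e_{R'}+o_R\sum_{R'}\Delta^1_{RR'}\bar F_{R'}(P_R)\,o_{R'}=0 .\tag{11}
$$

Put $x=\cos\theta$, and let $\mathcal P_L$ denote the Legendre polynomials.

For fermions, set $L=J-\frac12$. Then $e=\cos\frac\theta2\,u_L(x)$ and $o=-\sin\frac\theta2\,v_L(x)$, where

$$
(1+x)u_L=\mathcal P_L+\mathcal P_{L+1},\qquad(1-x)v_L=\mathcal P_L-\mathcal P_{L+1}.
$$

Equation (11) takes the form $(\mathcal P_L+\mathcal P_{L+1})Q_0+(\mathcal P_L-\mathcal P_{L+1})Q_1=0$, with $\deg Q_{0,1}\le L$. The two prefactors have degree $L+1$ and no common zero, so $Q_0=Q_1=0$.

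For bosons, the equation is $\mathcal P_JQ_0+(1-x^2)\mathcal P_J'Q_1=0$, with $\deg Q_0\le J$. For $J\geq1$ the prefactors have no common zero, and the second has degree $J+1$. Again $Q_0=Q_1=0$. For $J=0$ only $Q_0$ is present, and it vanishes.

Each sum in Eq. (11) therefore vanishes. It does so spin by spin, because different spins give polynomials of different degree. Two fermions of equal spin are separated by the factor $\eta_{R'}$ in the second sum. Two bosons of equal spin occur only in a meson decay, where only one of them shares the sector of $R$.

Thus row $R$ of each $\Delta^n$ vanishes, and so does column $R$. Removing $R$ and repeating gives $\Delta^n=0$. Two lists of vectors with the same Gram matrix are related by a unitary map, which proves the following.

**Result 1.** *For one chain in the helicity scheme, with distinct spin-parities and (A2), the equivalent couplings form exactly one orbit of the following group:*

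* *$U(2)$ for fermionic resonances;*
* *$U(2)\times U(2)$ for bosonic resonances in a baryon decay, with one factor for each $n$;*
* *$U(1)^4$ for bosonic resonances in a meson decay, with one phase for each $(n,\epsilon)$.*

In the second case, up to eight parameters must be fixed. The four conditions of Ref. [10] should then be imposed once for each $n$.

### 3.3 Multiple decay chains

The intensity is linear in the two Hermitian matrices $c^\epsilon c^{\epsilon\dagger}$, where $c^\epsilon$ collects all chains. Suppose that Hermitian matrices $\Delta^\pm$, inserted in their place, give zero on an open set. Under (A1)–(A3), Appendix B proves two statements.

**(a)** Every block of $\Delta^\pm$ that connects two different chains vanishes.

**(b)** For each chain, its two diagonal blocks together give zero.

Call a chain populated in a sector if it has a non-zero coupling there. Assume that each sector is populated by at least two chains. For an equivalent solution $\tilde c$, statement (a) gives

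$$
\tilde c_k^\epsilon\,\tilde c_l^{\epsilon\dagger}=c_k^\epsilon\,c_l^{\epsilon\dagger},\qquad k\ne l .\tag{12}
$$

For two populated chains, this is an equality of non-zero rank-one matrices. Hence

$$
\tilde c_k^\epsilon=e^{i\phi_\epsilon}\sqrt{w_\epsilon}\;c_k^\epsilon,\qquad \tilde c_l^\epsilon=e^{i\phi_\epsilon}c_l^\epsilon/\sqrt{w_\epsilon},\qquad w_\epsilon>0 .\tag{13}
$$

Pairing the third chain $m$ with $l$ gives $\tilde c_m^\epsilon=e^{i\phi_\epsilon}\sqrt{w_\epsilon}\,c_m^\epsilon$. If $m$ is populated, pairing it with $k$ then forces $w_\epsilon=1$.

It remains to examine $w_\epsilon\ne1$ in one sector, say $w_+\neq1$. Exactly two chains $k,l$ then populate this sector. By (A2) and Eq. (7), $I_k^\epsilon$ vanishes identically only if $c_k^\epsilon=0$.

By (b), the changes in $I_k^+$ and $I_l^+$ must be cancelled by changes in $I_k^-$ and $I_l^-$. So $w_-\ne1$, and the same two chains, and no other, populate the second sector. Statement (b) now reads

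$$
w_+y_k^++w_-y_k^-=1,\qquad \frac{y_l^+}{w_+}+\frac{y_l^-}{w_-}=1,\qquad y_k^\epsilon\equiv\frac{I_k^\epsilon}{I_k^++I_k^-}.\tag{14}
$$

Since $w_+\neq w_-$ by the first equation, the parity fractions $y_k^\epsilon$ and $y_l^\epsilon$ must be constant over the Dalitz plot. Put $X=w_+y_k^+$, so that $w_-y_k^-=1-X$. The second equation becomes

$$
(X-y_k^+)(X-y_l^+)=0 .
$$

The first root gives $w_\pm=1$. The second gives

$$
\tilde c_k^\epsilon=\sqrt{y_l^\epsilon/y_k^\epsilon}\;c_k^\epsilon,\qquad \tilde c_l^\epsilon=\sqrt{y_k^\epsilon/y_l^\epsilon}\;c_l^\epsilon .\tag{15}
$$

This is indeed a solution, because it preserves Eq. (12) and each sum $I_k^++I_k^-$. It exchanges the parity fractions of the two chains.

**Result 2.** *Consider a 2F2P model satisfying (A1)–(A3), in the helicity or $LS$ scheme. Let each sector be populated by at least two chains. Then every equivalent solution is obtained from $c$ by the two phases (4), with one exception. If only two chains are populated and both have constant parity fractions, there is also the solution (15), again up to those phases. There are no other solutions.*

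In the helicity scheme, a chain has constant parity fractions for all couplings if it consists of one fermionic resonance, or of one spin-0 resonance in a baryon decay.

For any other chain with couplings in both sectors, constancy holds only on a set of measure zero. Indeed, proportionality of $I_k^+$ and $I_k^-$ is a polynomial condition on the couplings, so one counterexample suffices. Place $c^+$ and $c^-$ on different resonances and use (A2). For a single boson with $J\geq1$, place them on $n=0$ and $n=1$ instead.

Result 2 gives a complete fixing scheme: choose one non-zero coupling in each sector, and make it real and positive. For a fermionic reference resonance in the helicity scheme, Eq. (6) turns this prescription and the normalization into

$$
H_+=1,\qquad \mathrm{Im}\,H_-=0,\qquad |H_-|<1 .\tag{16}
$$

The two equalities are the multi-chain scheme of Ref. [10]. With the inequality, the solution is unique outside the exceptional case. In that case there are exactly two solutions if $y_k^+\ne y_l^+$.

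The error matrix can be treated in the same way. After the overall scale is removed, a null direction $\delta c$ of the Fisher matrix satisfies $\delta I=0$. Apply (a) and (b) to $\Delta^\epsilon=\delta c^\epsilon c^{\epsilon\dagger}+c^\epsilon\delta c^{\epsilon\dagger}$.

Statement (a) gives $\delta c_k^\epsilon=\xi_\epsilon c_k^\epsilon$ and $\delta c_l^\epsilon=-\bar\xi_\epsilon c_l^\epsilon$, with $\mathrm{Re}\,\xi_\epsilon=0$ if a third chain is populated in that sector. As before, a non-zero real part requires the same two chains in both sectors. Statement (b) then gives $\sum_\epsilon y_k^\epsilon\,\mathrm{Re}\,\xi_\epsilon=\sum_\epsilon y_l^\epsilon\,\mathrm{Re}\,\xi_\epsilon=0$.

Once the phases and the scale are fixed, the Fisher matrix is therefore invertible, unless $y_k^+$ and $y_l^+$ are equal constants in a two-chain decay. This is the point where the two solutions merge.

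### 3.4 Arbitrary spins

Now let all four spins be arbitrary, with $B=1$. The ambiguities (4) and (15), like those of Ref. [10], do not depend on the resonance masses and widths. Suppose accordingly that two sets of couplings give the same $I$ for an open set of the parameters in Eq. (8). Suppose also that, in each of two chains $k$ and $l$, the vectors $A_R(\theta)$ span $V$ at some angle. They then do so at all but finitely many angles.

At a fixed interior point of the Dalitz plot, the numbers $F_R$ range independently over open subsets of $\mathbb C$. The two Hermitian forms (2) must therefore coincide. So the vectors $D_kA_R$ and $D_k\tilde A_R$, taken over all chains, have the same Gram matrix. They are related by a unitary operator $U$, which may depend on the point.

The operator $U_k=D_k^{-1}UD_k$ maps $A_R(\theta_k)$ to $\tilde A_R(\theta_k)$ for all $R$ in chain $k$. These vectors span $V$, so $U_k$ is a rational function of $e^{i\theta_k}$ alone. The same holds for $U_l$.

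Use the transversity basis $|\nu\rangle$ [15], in which $S_y^x$ has eigenvalue $\nu_x$ and all $D_k$ are diagonal. If the entry $(U_k)_{\nu\nu'}$ is non-zero, the relation between $U_k$ and $U_l$ gives

$$
\exp\Big(i\sum_xn_x\omega_x\Big)=\frac{u(\theta_k)}{v(\theta_l)},\qquad n_x=\pm(\nu_x-\nu'_x)\in\mathbb Z,\tag{17}
$$

where $u$ and $v$ are rational in $e^{i\theta}$.

The large loops of Sec. 2.1 show that $u$ and $v$ are even. The boundary loop then leaves the right side unchanged and inverts the left side. Hence $\sum_xn_x\omega_x$ is constant. Appendix C shows that this forces $n=0$. Thus $U$ is diagonal, and $U=U_k(\theta_k)=U_l(\theta_l)$.

Next let $s_k$ approach its lower threshold at fixed $\theta_k$. The Dalitz point tends to a single boundary point, whatever $\theta_k$ is, and $\theta_l$ has a limit there. The entries of $U_l$ are rational and of unit modulus, hence continuous. Therefore $U$ is constant.

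Regard $\tau$ and $\lambda$ as operators on $V$. Both $A_R$ and $UA_R=\tilde A_R$ satisfy the differential equation of the $d$-functions,

$$
A''+\cot\theta\,A'-\frac{\tau^2+\lambda^2-2\tau\lambda\cos\theta}{\sin^2\theta}\,A+J(J+1)A=0 .
$$

Apply $U$ to the equation for $A_R$ and subtract the equation for $UA_R$. By spanning, $U$ commutes with $\tau^2+\lambda^2-2\tau\lambda\cos\theta$ for all $\theta$. In particular, it commutes with $(\tau-\lambda)^2=(\sum_x\pm S_z^x)^2$.

This operator has a non-zero matrix element between any two distinct transversity states that are two unit steps apart, whether in one index or in two. Any two states with the same parity of $\sum_x\nu_x$ are joined by a sequence of such double steps. The diagonal entries of $U$ are therefore equal within each sector.

**Result 3.** *Let the external spins be arbitrary, and let the resonance amplitudes of two chains each span $V$. Two sets of helicity couplings give the same intensity for an open set of masses and widths if and only if they are related by the two phases (4).*

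The spanning condition can be met for any spins. For $J\ge\max(j_0+j_k,\,j_i+j_j)$, the amplitudes allowed for the two parities together span $V$. A total of $\dim V$ resonances with generic couplings then suffices in that chain. The solution (15) shows that the condition cannot simply be dropped.

## 4 Analytic examples

Take one fermionic resonance in each of two chains, with $\eta_R=\eta_{R'}=1$, and compare these two sets of couplings:

| Set | $(H_+,H_-)$ of $R$ | $(H_+,H_-)$ of $R'$ | $(c^+,c^-)$ of $R$ | $(c^+,c^-)$ of $R'$ |
|---|---|---|---|---|
| 1 | $(1,-\frac13)$ | $(1,\frac13)$ | $(\frac13,\frac23)$ | $(\frac23,\frac13)$ |
| 2 | $(1,\frac13)$ | $(1,-\frac13)$ | $(\frac23,\frac13)$ | $(\frac13,\frac23)$ |

In both sets, $|c^+|^2+|c^-|^2=5/9$ for each resonance, and $c_R^\epsilon\bar c_{R'}^\epsilon=2/9$ in each sector. The Dalitz plots are thus identical for all resonance spins and line shapes.

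Both sets obey Eq. (16), yet the parity fraction of $R$ is $1/5$ in one and $4/5$ in the other. The scheme of Ref. [10] does not distinguish them. They are physically different, so both should be reported.

The $B^+\to p\bar p\pi^+$ model of Ref. [10] has three resonances in one chain and two in the other. For almost all masses, widths and couplings, Result 2 shows that Eq. (16) leaves exactly one solution, with an invertible Fisher matrix. The same holds for a $\Lambda_c^+\to pK^-\pi^+$ model with resonances in all three chains.

In these models, the Dalitz plot determines the modulus of every $c^\epsilon_{Rn}$, up to normalization, and every relative phase within a sector. The helicity asymmetry of a fermionic resonance is

$$
\frac{|H_+|^2-|H_-|^2}{|H_+|^2+|H_-|^2}=\frac{2\,\mathrm{Re}(c^+\bar c^-)}{|c^+|^2+|c^-|^2}.
$$

It depends on the unknown $\phi_+-\phi_-$, but this one angle is common to all resonances.

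## 5 Summary and conclusions

For unpolarized 2F2P decays with at least two chains in each parity sector, all equivalent solutions have been determined under explicit conditions on the line shapes. These conditions hold for almost all Breit–Wigner parameters, with constant or running widths. The only ambiguities are two phases and, for two chains with constant parity fractions, the exchange (15).

One-chain fits can have more freedom than previously recognized: up to eight parameters for meson resonances in a baryon decay, and a continuous ambiguity of fit fractions for two constant-width resonances in one wave. For arbitrary spins, two spanning chains leave no line-shape-independent ambiguity beyond the two phases.

The results concern exact distributions with known line shapes, and do not address local maxima in finite samples. Results 1 and 2 do not cover components without a pole of their own, such as exponential non-resonant terms. One-chain models with several resonances per wave are not classified in general. For higher spins, ambiguities that depend on the line shapes remain open.

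## Appendix A: Conditions on Breit–Wigner line shapes

A squared barrier factor is a rational function with a finite, non-zero limit at infinity. The ratio $\kappa_{ij}/s$ is holomorphic there. This gives (A1).

The denominator $\mathcal D_R=\mu_R^2-s-ig_R\rho_R$ is a non-constant meromorphic function on a compact Riemann surface. It is infinite at $s=\infty$, so it has a zero at finite $s$. At fixed $g_R$, a given point of the surface is a zero for at most one value of $\mu_R^2$.

With the other resonances fixed, (A2) excludes only finitely many points. They are zeros or poles of $s\kappa_{0k}\kappa_{ij}$, of the barrier and phase-space factors, and of the other denominators and their conjugates. A common zero of $\mathcal D_R$ and $\bar{\mathcal D}_R$ must be a zero of $\rho_R$, so it is already among them. Only finitely many values of $\mu_R^2$ are thus excluded.

Condition (A3) excludes an algebraic curve in the $(s_k,s_l)$ plane that does not depend on the masses and widths of $R$ and $R'$. For all but finitely many $\bar z_{R'}$, it excludes finitely many $z_R$. By Fubini's theorem, each of the finitely many conditions fails only on a set of measure zero.

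## Appendix B: Separation of the chains

**Proof of (a).** Take $R$ in chain $k$ and $R'$ in chain $l\neq k$. Only one chain is bosonic and $\Delta^\epsilon$ is Hermitian, so $k$ may be taken to be fermionic. After transposing all amplitude matrices if necessary, the rows refer to the fermion $a$ at its production vertex. Let $b$ be the other fermion.

By Eqs. (5) and (6), the coefficient of $F_R\bar F_{R'}$ in $I$ is

$$
\tfrac12\,\mathrm{tr}\Big[\big(e'\bar C_0'-o'K\bar C_1'\big)\,r(\omega_a)\,C\,(e+\eta oK)\,r(\omega_b)\Big].\tag{B1}
$$

Primes refer to $R'$, and $\omega$ now stands for the signed difference $\zeta^k-\zeta^l$. The factors $B$ are included in $C$ and $C'$. Inserting $\Delta^\epsilon$ replaces each product $c^\epsilon\bar c_n'^{\,\epsilon}$ by an entry $\delta_n^\epsilon$ of $B_R^\epsilon\Delta^\epsilon_{RR'}(\bar B^\epsilon_{R'})^T$.

The vanishing of the total is an identity between algebraic functions, so it persists under analytic continuation. Continue it towards $(P_R,\bar P_{R'})$, where $\bar P_{R'}$ is the conjugate pole of $\bar F_{R'}$. Divide by $F_R\bar F_{R'}$ and take the limit. By (A2) and (A3), all other line shapes, all $B$ and all trigonometric factors stay bounded. Only the term (B1) survives, so it vanishes at this point.

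Now perform the large loop in $s_k$ before taking the limit. By (A1), the line shapes return to the same branches, so the same two poles are approached. The effect on Eq. (B1) is $o\to-o$, apart from an overall sign from the half-angles. The loop in $s_l$ likewise gives $o'\to-o'$.

The four resulting equations isolate the terms in $ee'$, $oe'$, $eo'$ and $oo'$. By (A3), these factors can be cancelled.

The part of $\bar C_n'\,r(\omega_a)\,C$ that anticommutes with $K$ does not contribute to the trace, and $\sigma_zr(\omega)\sigma_z=r(-\omega)$. For each $n$ present in $A_{R'}$, the equations therefore read

$$
\mathrm{tr}\,Z_n=\mathrm{tr}\,KZ_n=0,\qquad Z_n=r(\omega_b)\big[\delta_n^+r(\omega_a)+\delta_n^-r(-\omega_a)\big].
$$

Since $Z_n$ is a combination of $1$ and $K$, it vanishes. The matrix $r(\omega_b)$ is invertible, so

$$
(\delta_n^++\delta_n^-)\cos\frac{\omega_a}2=0,\qquad(\delta_n^+-\delta_n^-)\sin\frac{\omega_a}2=0 .
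$$

Because $G\ne0$, Eq. (3) gives $\sin\omega_a\ne0$. Hence $\delta_n^\pm=0$. The matrices $B$ are invertible, so $\Delta^\pm_{RR'}=0$.

**Proof of (b).** After (a), the identity is $\sum_k\Phi_k=0$, where $\Phi_k$ comes from the diagonal blocks of chain $k$. By Eq. (7), $\Phi_k$ is a polynomial in $\cos\theta_k$. Its coefficients are sums of products $F\bar F$ with constants and entries of $B$ and $\bar B$.

Fix $s_k$ and send the other two invariants to infinity. By Eq. (3), the cosines of the other two helicity angles stay bounded. By (A1), the other two $\Phi$'s then tend to zero. But $\Phi_k$ is a polynomial in $s_l$ at fixed $s_k$. Since it tends to zero, it vanishes identically.

## Appendix C: Independence of the alignment angles

The four-velocities of the particles lie in a hyperbolic plane, where $\omega_x$ is the angle at $x$ between the geodesics to its two partners [16]. Label the final particles $k,l,m$. In chains $k$ and $l$, the partners of $0$ and of $m$ are $k,l$. The partners of $k$ and of $l$ are $0,m$.

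Suppose that $\sum_xn_x\omega_x$ is constant. On the boundary of the Dalitz plot, the four velocities are collinear. There $\omega_x=\pi$ if $x$ lies between its partners, and $\omega_x=0$ otherwise.

Every ordering with $0$ in an inner position occurs. To realize one, give the two particles on one side of $0$ rapidities in the required order, and balance their momentum with the third particle. Then scale the two rapidities until the total energy is $m_0$.

The ordering $(m,0,k,l)$ has all four angles zero, so the constant is zero. The orderings $(l,0,k,m)$, $(k,0,l,m)$ and $(k,0,m,l)$ then give

$$
n_0+n_k=n_0+n_l=n_0+n_m=0 .
$$

Inside the Dalitz plot, the velocity of $0$ lies strictly inside the triangle $klm$, because $p_0=p_k+p_l+p_m$. The angles of the two hyperbolic triangles $0km$ and $0lm$ add up to $2\pi-\omega_0+\omega_k+\omega_l+\omega_m$. This sum is less than $2\pi$, so $\omega_0-\omega_k-\omega_l-\omega_m>0$. It follows that $n_0=0$, and hence $n=0$.
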